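\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\defemph}[1]{\emph{\textbf{#1}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\inh}{\mathrm{inh}}
\newcommand{\St}{\Omega_{\lnot\lnot}}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\liff}{\Leftrightarrow}
\newcommand{\ileq}{\leq_{\mathsf{I}}}

\title{Kleene realizability in a Grothendieck topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Grothendieck topos in which a single oracle computes every
function $\NN \to \NN$. The topos also validates Markov's principle, dependent
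choice and the uniformity principle, so it is a sheaf model of synthetic
computability. A sentence of finite type holds in it precisely when it holds in
the effective topos relative to every sufficiently strong Turing oracle. All of
higher-order realizability, relative to a generic oracle, is reproduced once
truth values are restricted to countable disjunctions of $\lnot\lnot$-stable
ones. In particular, extended Weihrauch reducibility appears as instance
reducibility in a category of sheaves.

The restriction on truth values cannot be dropped. A third-order sentence holds
in every relativized effective topos and is refuted in every Grothendieck
topos. A second-order sentence holds in every relativized effective topos, but
can hold in sheaves on a non-trivial locale only if there is an inaccessible
cardinal.
\end{abstract}

\maketitle

\section{Introduction}

The usual way to tell the effective topos from a Grothendieck topos is Church's
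thesis, which says that every function $\NN \to \NN$ is computable. It holds in
the former and fails in the latter, because a Grothendieck topos contains a copy
of every function of the base, including the non-computable ones. This argument
does not touch the relativized statement
\begin{equation}\label{eq:ct}
  \exists \alpha \in \NN^\NN .\; \forall f \in \NN^\NN .\;
  \exists e \in \NN .\; f = \{e\}^\alpha ,
\end{equation}
where $\{e\}^\alpha$ is the partial map computed by the $e$-th machine with
oracle~$\alpha$. Since computability theory rarely depends on the absence of an
oracle, it is \eqref{eq:ct} that matters for the comparison.

The comparison is relevant to constructive reverse mathematics.
Bauer~\cite{Bau22} defined instance reducibility in an arbitrary topos, and
showed that in a realizability topos it is an extension of Weihrauch
reducibility. The resulting degrees also describe the subtoposes of the
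effective topos~\cite{Kih23}. How much of this computational picture is peculiar
to realizability, and how much of it can occur in sheaves? We show that, up to
an oracle, all of it occurs in sheaves, with one exception: the extent of the
object~$\Omega$ of truth values.

\begin{defi}
A truth value $p$ is \defemph{stable} when $\lnot\lnot p \lthen p$. We write
$\St$ for the set of stable truth values. A \defemph{Shanin truth value} is one
of the form $\exists n .\, q_n$ with $q \in \St^\NN$. We write
$\Theta \subseteq \Omega$ for the set of these.
\end{defi}

Let $\Eff[\beta]$ be the effective topos~\cite{Hyl82} relative to a Turing
oracle~$\beta$. It satisfies $\Theta = \Omega$, which is Shanin's principle.

By \defemph{higher-order arithmetic} we mean the language whose types are
generated from $\NN$ and $\Omega$ by products and function spaces. A sentence is
of \defemph{finite type} if $\Omega$ does not occur in it. We write
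$\phi^\Theta$ for the sentence $\phi$ with the type $\Omega$ interpreted
as~$\Theta$. The natural numbers, function spaces, connectives and quantifiers
keep their standard meaning.

\begin{thm}\label{thm:main}
There are a complete Boolean algebra~$B$, a real $\alpha$ in the Boolean-valued
universe~$V^B$, and a non-degenerate Grothendieck topos~$\GG$ with the following
properties.
\begin{enumerate}
\item $\GG$ validates \eqref{eq:ct}, extended Church's thesis relative to the
  same oracle, Markov's principle, dependent choice and the uniformity
  principle.
\item For every sentence $\phi$ of higher-order arithmetic, $\phi^\Theta$ holds
  in $\GG$ if, and only if, $V^B$ satisfies ``$\phi$ holds in $\Eff[\alpha]$''.
\item A sentence of finite type holds in $\GG$ if, and only if, it holds in
  $\Eff[\beta]$ for all $\beta$ in some Turing cone. The same is true of the
  localic reflection of~$\GG$.
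\end{enumerate}
\end{thm}

By~(2), whenever ZFC proves that $\phi$ holds in every $\Eff[\beta]$, the
sentence $\phi^\Theta$ holds in~$\GG$. No other construction can remove the
superscript.

\begin{thm}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item There is a third-order sentence which holds in every $\Eff[\beta]$ and
  whose negation holds in every Grothendieck topos.
\item There is a second-order sentence which holds in every $\Eff[\beta]$ and
  whose validity in sheaves on a non-trivial locale implies that there is an
  inaccessible cardinal.
\end{enumerate}
\end{thm}

We do not know whether large cardinals suffice to obtain the full second-order
theory, nor what happens at second order in non-localic toposes.

Computability has been placed inside sheaf toposes before. Mulry~\cite{Mul82}
and Awodey and Bauer~\cite{AB08} embed categories of computable objects fully
into sheaves. For Turing machines such an embedding cannot preserve the natural
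numbers object, which in a non-degenerate Grothendieck topos has uncountably
many endomorphisms. Basu and Simpson~\cite{BS16} use sheaves on the Turing
degrees with a special sheaf of reals. Here the natural numbers and the function
spaces are those of the topos. To our knowledge no Grothendieck topos satisfying
\eqref{eq:ct} was known.

We use several established ideas. Generic oracles enter realizability in
Goodman's theorem, see~\cite{Bee79}. The recovery of realizability from extended
Church's thesis is due to Troelstra~\cite{Tro73}, and was carried to higher
order by van Oosten~\cite{vO94}. The third-order sentence above is a bounded
form of a theorem of McCarty~\cite{McC86}.

\subsubsection*{Overview}

We construct the topos in Section~\ref{sec:topos} and verify its choice
principles in Section~\ref{sec:choice}. In Section~\ref{sec:rz} we derive
Theorem~\ref{thm:main} from them and identify the extended Weihrauch degrees.
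Theorem~\ref{thm:limits} is proved in Section~\ref{sec:limits}, and
Section~\ref{sec:examples} lists some consequences. The reader needs
Boolean-valued models~\cite{Bel05} and sheaf semantics~\cite[\S VI.7]{MM92}.

\section{A topos with a generic oracle}\label{sec:topos}

We work in ZFC. We write $\omega$ for the set of natural numbers and $\NN$ for
the natural numbers object of a topos.

\subsection{The generic oracle}

Let $B$ be the Boolean completion of the poset of finite sequences of elements
of $\omega^\omega$, and let $\|{\cdot}\|$ denote Boolean values. The generic
object is a sequence $g_0, g_1, \ldots$ that lists the reals of the ground
model. Define $\alpha$ in $V^B$ by $\alpha(\langle n, k \rangle) = g_n(k)$. For
$e \in \omega$, a ground real $c \in \omega^\omega$ and a string
$\sigma \in \omega^{<\omega}$, put
\[
  u(e,c) = \| \{e\}^\alpha = c \|
  \qquad\text{and}\qquad
  v(\sigma) = \| \sigma \subseteq \alpha \| .
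\]
Every ground real is a column of~$\alpha$, so $\bigvee_e u(e,c) = 1$. By
composing machines we see that
\begin{equation}\label{eq:compose}
  \text{if $c'$ computes $c$, then for every $e'$ there is $e$ with
  $u(e',c') \leq u(e,c)$.}
\end{equation}
We shall often use the fact that countably many reals are computed by a single
one.

\subsection{The site}

Let $\CC$ be the category whose objects are the names of sets that have rank
below $\omega_1$ in~$V^B$, and whose morphisms are the names of functions
between them. Names forced to be equal are identified, so $\CC$ is small. Finite
limits are computed in~$V^B$, and the subobjects of $X$ are its subsets
in~$V^B$.

Put $\inh(X) = \| X \neq \emptyset \|$, and call $X$ \defemph{empty} if
$\inh(X) = 0$. For $b \in B$ let $X|b$ be the subset of $X$ that equals $X$ with
value~$b$ and is empty with value~$\lnot b$. We say that a subobject belongs to
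a sieve when its inclusion does.

\begin{defi}
A sieve $S$ on $X$ is \defemph{covering} if there is a ground real~$c$, called a
\defemph{witness}, such that for all $e \in \omega$
\begin{equation}\label{eq:cover}
  \inh(X) \land u(e,c) \;\leq\;
  \bigvee \{ v(\sigma) \mid X|(u(e,c) \land v(\sigma)) \in S \} .
\end{equation}
\end{defi}

Informally, one finds a member of $S$ by learning an $\alpha$-index of~$c$ and
then reading finitely many values of~$\alpha$. Two kinds of covers are
immediate.
\begin{itemize}
\item[(C1)] For each $c$, the subobjects $X|u(e,c)$ with $e \in \omega$
  cover~$X$.
\item[(C2)] If $\inh(X) \leq \bigvee_{\sigma \in D} v(\sigma)$, then the
  subobjects $X|v(\sigma)$ with $\sigma \in D$ cover~$X$.
\end{itemize}

\begin{lem}
A real that computes a witness is a witness. The covering sieves form a
subcanonical Grothendieck topology, in which the empty sieve covers exactly the
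empty objects.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:compose}, because sieves are closed under
passing to smaller subobjects.

Maximal sieves are covering. If $f : Y \to X$ then $\inh(Y) \leq \inh(X)$, and
$f$ maps $Y|b$ into $X|b$. So a witness for $S$ is a witness for its pullback
along~$f$.

For transitivity, let $c$ witness~$S$, and let $T$ be a sieve whose pullback
along every member of $S$ is covering. Put
$X_{e,\sigma} = X|(u(e,c) \land v(\sigma))$. Choose $c'$ that computes~$c$ and,
for each $X_{e,\sigma} \in S$, a witness for the restriction of $T$
to~$X_{e,\sigma}$. Given $e'$, take $e$ as in \eqref{eq:compose} and write
$u' = u(e',c')$. If $X_{e,\sigma} \in S$ then
\[
  \inh(X) \land u' \land v(\sigma) \leq
  \bigvee \{ v(\sigma) \land v(\tau) \mid
     X|(u' \land v(\sigma) \land v(\tau)) \in T \} .
\]
Each $v(\sigma) \land v(\tau)$ is either $0$ or the value of $v$ at the longer
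string. Taking the join over $\sigma$ and using \eqref{eq:cover} for~$S$, we
find that $c'$ witnesses~$T$.

Since $\bigvee_e u(e,c) = 1$, the subobjects in \eqref{eq:cover}, taken over
all~$e$, have union $X$ in~$V^B$. Compatible functions on them therefore have a
unique common extension, so representables are sheaves. For the same reason the
empty sieve covers $X$ exactly when $\inh(X) = 0$.
\end{proof}

Let $\GG$ be the topos of sheaves on this site. It is non-degenerate because the
terminal object of $\CC$ is not empty. We write $X \Vdash \phi$ for its sheaf
semantics, and $\nabla X$ for the sheaf represented by~$X$. Note that sections
given on a cover by pairwise disjoint subobjects can always be glued.

\subsection{Stable predicates}

A \defemph{basic object} $C$ is a finite product of copies of $\NN$ and of
objects $\nabla Y$ with $\inh(Y) = 1$. Let $|C|$ be the corresponding product of
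copies of $\omega$ and of the sets~$Y$ in~$V^B$. Every basic object is
isomorphic to one of the form $\nabla Y$ or $\NN \times \nabla Y$.

\begin{lem}\label{lem:stable}
The stable subobjects of $\nabla X \times C$ correspond to the subsets of
$X \times |C|$ in~$V^B$, naturally in~$X$. Hence
$\St^C \cong \nabla \pow(|C|)$. Under this correspondence $\bot$, $\land$,
$\lthen$, and the quantifiers $\forall$ and $\lnot\lnot\exists$ over basic
objects, are computed in~$V^B$. So is the quantifier $\exists$ over~$\nabla Y$.
\end{lem}

\begin{proof}
A subobject $p$ of $\nabla X$ is a closed sieve on~$X$. Let $A \subseteq X$ be
the union of the images of its members. A morphism into $X$ belongs to
$\lnot p$ when its pullback with every member of $p$ is empty, that is, when its
image misses~$A$. Thus $\lnot p = \nabla(X \setminus A)$, and so
$\lnot\lnot p = \nabla A$. This proves the first claim for $C = 1$, and hence
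for $C = \nabla Y$. Next, $\nabla X \times \NN$ is a coproduct of $\omega$
copies of $\nabla X$, and a sequence of names of subsets of~$X$ amounts to a
name of a subset of $X \times \omega$. This gives the general case.

The correspondence is an order isomorphism that commutes with pullback along
projections. On stable subobjects the operations $\bot$, $\land$, $\lthen$,
$\forall$ and $\lnot\lnot\exists$ are determined by the order and these
pullbacks. Finally, if $A \subseteq X \times Y$ has projection
$A' \subseteq X$, then $A \to A'$ has a section in $\CC$, by the axiom of choice
in $V^B$ and the maximum principle. So $\nabla A'$ is the image of~$\nabla A$.
\end{proof}

We use the same notation for a relation in $V^B$ and for the corresponding
stable predicate. The predicate $\alpha(k) = m$ is single-valued, and it is
total by~(C2). So it defines an element $\alpha \in \NN^\NN$ of~$\GG$.

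\begin{lem}\label{lem:halt}
In $\GG$ the formulas ``$\{e\}^\alpha(n) = m$'' and ``$\{e\}^\alpha(n)$ is
defined'' are stable, and they correspond to the same relations in~$V^B$.
\end{lem}

\begin{proof}
For given numerals, either formula says that some string in a certain computable
set $D$ is an initial segment of~$\alpha$. By Lemma~\ref{lem:stable}, $X$ forces
its double negation exactly when
$\inh(X) \leq \bigvee_{\sigma \in D} v(\sigma)$. In that case $X$ forces the
formula itself, by~(C2).
\end{proof}

\section{Choice and uniformity}\label{sec:choice}

\subsection{Computable choice}

The following principle drives the rest of the paper. Its case $Y = Z = 1$ is
extended Church's thesis relative to~$\alpha$, for arbitrary stable domains.

\begin{thm}\label{thm:choice}
For every $Y$ in $\CC$ and every sheaf~$Z$, the following statement holds
in~$\GG$. Let $Q \subseteq \NN \times \nabla Y$ be stable, and let $R$ be any
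relation such that
\[
  \forall (n,y) \in Q .\; \exists m \in \NN .\; \exists z \in Z .\; R(n,y,m,z).
\]
Then there are $d \in \NN$ and $h : Q \to Z$ such that, for all $(n,y) \in Q$,
the value $\{d\}^\alpha(n)$ is defined and
$R(n, y, \{d\}^\alpha(n), h(n,y))$.
\end{thm}

\begin{proof}
Let $Q$ and $R$ be given at a stage $X$ that forces the hypothesis. By
Lemma~\ref{lem:stable}, $Q$ is a sequence of subsets
$Q_n \subseteq X \times Y$. Writing $y : Q_n \to Y$ for the projection, we have
$Q_n \Vdash \exists m .\, \exists z .\, R(n,y,m,z)$. So for each $n$ there is a
covering sieve $S_n$ on $Q_n$, every member of which forces $R(n,y,m,z)$ for
some numeral $m$ and section~$z$. Choose a common witness $c$ for all the~$S_n$.

Let $D_{n,e}$ be the set of minimal strings $\sigma$ with
$Q_n|(u(e,c) \land v(\sigma)) \in S_n$. For $\sigma \in D_{n,e}$ choose a
numeral $m_{n,e,\sigma}$ and a section $z_{n,e,\sigma}$ that work on this
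subobject. Let $c'$ compute both $c$ and the table
\[
  T = \{ (n, e, \sigma, m_{n,e,\sigma}) \mid \sigma \in D_{n,e} \} .
\]
By~(C1) it suffices to fix $e'$ and force the conclusion at
$X' = X|u(e',c')$. Take $e$ as in \eqref{eq:compose}. Let $d$ be the following
machine. On input $n$ it uses $\{e'\}^\alpha$ in place of $c'$ to consult~$T$,
searches for an entry $(n,e,\sigma,m)$ with $\sigma \subseteq \alpha$, and
returns~$m$.

Put $Q'_n = Q_n|u(e',c')$. By \eqref{eq:cover} we have
$\inh(Q'_n) \leq \bigvee_{\sigma \in D_{n,e}} v(\sigma)$. The strings in
$D_{n,e}$ are pairwise incomparable. So by~(C2) the subobjects
$Q'_n|v(\sigma)$, for $\sigma \in D_{n,e}$, form a disjoint cover of~$Q'_n$. By
Lemma~\ref{lem:halt}, $Q'_n|v(\sigma)$ forces
$\{d\}^\alpha(n) = m_{n,e,\sigma}$. The restrictions of the $z_{n,e,\sigma}$
glue to a section $z_n \in Z(Q'_n)$.

Over $X'$ the object $Q$ is the coproduct of the $\nabla Q'_n$, so the sections
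$z_n$ define a map $h : Q \to Z$. The required property of $d$ and $h$ is forced
on every $Q'_n|v(\sigma)$, and these cover~$Q$.
\end{proof}

\begin{cor}\label{cor:ct}
In $\GG$ every $f \in \NN^\NN$ equals $\{e\}^\alpha$ for some~$e$, every stable
subset of a basic object is projective, and Markov's principle holds.
\end{cor}

\begin{proof}
The first two claims are special cases of Theorem~\ref{thm:choice}. By the first
claim, a statement $\exists n .\, f(n) = 0$ is equivalent to the halting of a
machine with oracle~$\alpha$. So it is stable by Lemma~\ref{lem:halt}.
\end{proof}

\subsection{Dependent choice and uniformity}

\begin{prop}\label{prop:dc}
Dependent choice holds in $\GG$, for relations on an arbitrary sheaf~$A$.
\end{prop}

\begin{proof}
Let $X \Vdash \forall a .\, \exists a' .\, R(a,a')$ and let $a_0 \in A(X)$. We
build a countable tree whose nodes $s$ carry a subobject $X_s \subseteq X$ and a
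section $a_s \in A(X_s)$, with $X$ and $a_0$ at the root. At the node $s$,
choose a witness $c_s$ for the cover given by
$X_s \Vdash \exists a' .\, R(a_s, a')$. As in the previous proof, we obtain sets
$D_{s,e}$ of pairwise incomparable strings with
\[
  \inh(X_s) \land u(e,c_s) \leq \bigvee_{\sigma \in D_{s,e}} v(\sigma).
\]
For each $e$ and $\sigma \in D_{s,e}$ we also obtain a child~$t$, with
$X_t = X_s|(u(e,c_s) \land v(\sigma))$ and $X_t \Vdash R(a_s, a_t)$.

Let $c'$ compute all the $c_s$, and fix~$e'$. For each $s$ choose $e_s$ with
$u(e',c') \leq u(e_s,c_s)$. Prune the tree by keeping, at each node~$s$, only
the children with $e = e_s$. Put $X'_s = X_s|u(e',c')$. By~(C2), the $X'_t$ for
the remaining children $t$ of $s$ form a disjoint cover of~$X'_s$. Hence the
remaining nodes at level $k$ give a disjoint cover of $X' = X|u(e',c')$, and
their sections glue to some $a_k \in A(X')$. Then
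$X' \Vdash R(a_k, a_{k+1})$ for all~$k$, and the $a_k$ form an element of
$A^\NN$ at stage~$X'$. As $e'$ varies, the objects $X'$ cover~$X$.
\end{proof}

The next result concerns the full power set, not only its Shanin part.

\begin{prop}\label{prop:up}
For every sheaf $Z$, the topos $\GG$ validates the uniformity principle: for
every relation~$R$,
\[
  (\forall p \in \pow(Z) .\, \exists m \in \NN .\, R(p,m))
  \;\lthen\;
  \exists m \in \NN .\, \forall p \in \pow(Z) .\, R(p,m).
\]
\end{prop}

\begin{proof}
Let $X$ force the hypothesis. Let $I$ be the set of tuples
$i = (c,e,\sigma,m)$ such that $X|(u(e,c) \land v(\sigma))$ does not force
$\forall p .\, R(p,m)$. For each such $i$ choose a morphism from some $Y_i$ into
this subobject, and an element $p_i$ of $\pow(Z)$ at stage $Y_i$, such that
$Y_i \nVdash R(p_i,m)$.

The set $I$ is countable in~$V^B$. So the disjoint union $Y$ of $X$ and all the
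$Y_i$ is an object of~$\CC$. It maps to~$X$, and $\inh(Y) = \inh(X)$. The $p_i$
are subobjects of the pairwise disjoint subobjects $\nabla Y_i \times Z$ of
$\nabla Y \times Z$. Their union is an element $p$ at stage $Y$ that restricts
to $p_i$ on~$Y_i$.

Let $c$ witness the cover given by $Y \Vdash \exists m .\, R(p,m)$. Suppose that
$Y|(u(e,c) \land v(\sigma))$ forces $R(p,m)$. Then $i = (c,e,\sigma,m)$ is not
in~$I$, for otherwise $Y_i$ would lie in this subobject and would force
$R(p_i,m)$. Thus $X|(u(e,c) \land v(\sigma))$ forces $\forall p .\, R(p,m)$. It
follows that $c$ witnesses a cover of $X$ on which the conclusion holds.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(1).

\section{Realizability in the topos}\label{sec:rz}

\subsection{First-order formulas}

Let $\LL$ be the first-order language whose sorts are $\NN$ and the basic
objects $\nabla Y$, and whose atomic predicates are the relations of~$V^B$, read
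as stable predicates. Given a real $\beta$ of $V^B$, we define in $V^B$ the set
$[\phi]^\beta \subseteq \omega$ of \defemph{realizers} of a formula~$\phi$, as a
function of its free variables. An atomic formula is realized by every number if
it is true, and by no number otherwise. The remaining clauses, with the
superscript omitted, are $[\bot] = \emptyset$ and
\begin{align*}
  [\phi \land \psi] &= \{ \langle m,k \rangle \mid m \in [\phi],\ k \in [\psi] \}, \\
  [\phi \lor \psi] &= \{ \langle 0,m \rangle \mid m \in [\phi] \}
                 \cup \{ \langle 1,m \rangle \mid m \in [\psi] \}, \\
  [\phi \lthen \psi] &= \{ d \mid \{d\}^\beta(m) \in [\psi]
                           \text{ for all } m \in [\phi] \}, \\
  [\exists n .\, \phi(n)] &= \{ \langle n,m \rangle \mid m \in [\phi(n)] \}, \\
  [\forall n .\, \phi(n)] &= \{ d \mid \{d\}^\beta(n) \in [\phi(n)]
                           \text{ for all } n \}, \\
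  [\exists y .\, \phi(y)] &= \textstyle\bigcup_{y \in Y} [\phi(y)],
  \qquad
  [\forall y .\, \phi(y)] = \textstyle\bigcap_{y \in Y} [\phi(y)].
\end{align*}

Call a global element $\beta \in \NN^\NN$ of $\GG$ an \defemph{oracle} if a fixed
machine computes $\alpha$ from it. The graph of $\beta$ is stable, so $\beta$ is
also a real of~$V^B$. Theorem~\ref{thm:choice} holds with $\beta$ in place
of~$\alpha$, by simulation. So does Lemma~\ref{lem:halt}, by Markov's principle
and Lemma~\ref{lem:stable}.

\begin{prop}\label{prop:first-order}
For every oracle $\beta$ and every formula $\phi$ of~$\LL$, the topos $\GG$
validates the universal closure of
$\phi \liff \exists m .\, m \in [\phi]^\beta$. In particular, $\phi$ takes its
values in~$\Theta$.
\end{prop}

\begin{proof}
We argue inside $\GG$ by induction on~$\phi$. Atomic formulas, $\bot$, $\land$,
$\lor$ and $\exists n$ are immediate. For $\exists y$ we exchange the two
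existential quantifiers and apply Lemma~\ref{lem:stable}.

By the induction hypothesis, $\phi \lthen \psi$ is equivalent to
$\forall m \in [\phi] .\, \exists k .\, k \in [\psi]$. The set $[\phi]$ is
stable, so by Theorem~\ref{thm:choice} this is equivalent to
\[
  \exists d .\; \forall m \in [\phi] .\; \exists k .\;
     \{d\}^\beta(m) = k \land k \in [\psi] .
\]
The subformula beginning with $\exists k$ is stable. Indeed, its double negation
makes $\{d\}^\beta(m)$ defined, and then the value lies in the stable
set~$[\psi]$. By Lemma~\ref{lem:stable} the displayed formula therefore says
$\exists d .\, d \in [\phi \lthen \psi]$. The case of $\forall n$ is the same,
with $\NN$ in place of~$[\phi]$.

Finally, suppose $\forall y .\, \exists m .\, m \in [\phi(y)]$. Apply
Theorem~\ref{thm:choice} with $Q = \{0\} \times \nabla Y$. As $\nabla Y$ is
inhabited, we get a number $m = \{d\}^\beta(0)$ that lies in every $[\phi(y)]$.
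The converse is clear.
\end{proof}

For a sentence, the truth of $\exists m .\, m \in [\phi]^\alpha$ in $V^B$ gives
only its double negation in~$\GG$, because the realizer may depend on the
generic filter. We remove this dependence by changing the oracle.

\begin{prop}\label{prop:sentences}
Let $\phi$ be a sentence of $\LL$ whose sorts and atomic predicates are
definable in $V^B$ without parameters. Then $\phi$ holds in $\GG$ if, and only
if, $\| [\phi]^\alpha \neq \emptyset \| = 1$.
\end{prop}

\begin{proof}
If $\phi$ holds then the Boolean value is~$1$, by
Proposition~\ref{prop:first-order} and Lemma~\ref{lem:stable}.

Conversely, suppose the Boolean value is~$1$. Some condition
$p = (c_0, \ldots, c_{k-1})$ then forces $d \in [\phi]^\alpha$ for a particular
number~$d$. Let $\beta$ be the real whose columns are
$c_0, \ldots, c_{k-1}, g_0, g_1, \ldots$. It is a global element of $\NN^\NN$ in
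$\GG$, and it computes~$\alpha$, so it is an oracle. The map
$q \mapsto p^\frown q$ is an isomorphism from the forcing poset onto the
conditions below~$p$. Hence the sequence of columns of $\beta$ is generic,
extends~$p$, and generates the same extension as~$g$. Since the definition of
$[\phi]^\beta$ has no parameters other than~$\beta$, we get
$\| d \in [\phi]^\beta \| = 1$. Now apply
Proposition~\ref{prop:first-order} to~$\beta$.
\end{proof}

\subsection{Higher types}

The language $\LL$ is also interpreted in $\Eff[\beta]$, where $\nabla Y$ is the
assembly in which every number realizes every element of~$Y$. We rely on the
following standard facts about that topos~\cite{Hyl82,vO08}:
\begin{itemize}
\item $\St^C \cong \nabla\pow(|C|)$ for basic~$C$, and $\Theta = \Omega$;
\item Markov's principle and the statement of Theorem~\ref{thm:choice} hold,
  with oracle~$\beta$;
\item a sentence $\phi$ of $\LL$ holds exactly when
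  $[\phi]^\beta \neq \emptyset$.
\end{itemize}
The arguments of this subsection therefore apply both in $\GG$ and
in~$\Eff[\beta]$.

\begin{lem}\label{lem:theta}
The following hold internally.
\begin{enumerate}
\item For basic $C$, every map $C \to \Theta$ has the form
  $x \mapsto (\exists m .\, (x,m) \in r)$ for some
  $r \in \nabla\pow(|C| \times \omega)$.
\item If $p \in \Theta$ and $p \lthen (q \in \Theta)$, then
  $(p \land q) \in \Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use projectivity of $C$ to choose, for each $x$, a sequence of stable
truth values whose disjunction is the value at~$x$. The result is a stable
predicate on $C \times \NN$.

For (2), write $p$ as $\exists n .\, p_n$ with $p_n$ stable. The set
$\{ n \mid p_n \}$ is projective, so for each $n$ in it we may choose
$q^n \in \St^\NN$ with $q \liff \exists m .\, q^n_m$. Then $p \land q$ is the
disjunction, over $n$ and $m$, of the stable statements ``$p_n$ holds, and if
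$p_n$ holds then so does $q^n_m$''.
\end{proof}

\begin{prop}\label{prop:translate}
For every sentence $\phi$ of higher-order arithmetic there is a sentence
$\phi^\sharp$ of~$\LL$, with sorts and predicates definable without parameters,
such that $\phi^\Theta \liff \phi^\sharp$ holds in $\GG$ and in every
$\Eff[\beta]$.
\end{prop}

\begin{proof}
To each type $\tau$ we assign a basic object $C_\tau$ and an $\LL$-formula
$x \approx_\tau x'$. The formula defines a partial equivalence relation whose
quotient is the interpretation of~$\tau$, with $\Omega$ read as~$\Theta$. We
write $\bar{x}$ for the class of~$x$.

For $\NN$ take $\NN$ with equality. For $\Omega$ take $\nabla\pow(\omega)$, and
let $x \approx x'$ be
$(\exists m .\, m \in x) \liff (\exists m .\, m \in x')$. Treat products
componentwise. For a function type put
\[
  C_{\sigma \to \tau} =
  \nabla\pow(|C_\sigma| \times |C_\tau| \times \omega),
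\]
and abbreviate $\exists m .\, (x,y,m) \in r$ by $r[x,y]$. Say that $r$ is
functional if $r[x,y]$ implies $x \approx x$ and $y \approx y$, respects
$\approx$ in both arguments, and induces a total single-valued relation between
the quotients. Let $r \approx r'$ say that both are functional and that
$r[x,y] \liff r'[x,y]$ for all $x$ and~$y$. This is a formula of~$\LL$.

We must check that every function $f$ between the quotients is induced by
some~$r$. The statement $x \approx x \land y \approx y$ has its value
in~$\Theta$. If it holds, then $f(\bar{x}) = \bar{y}'$ for some~$y'$. The
equation $f(\bar{x}) = \bar{y}$ is then equivalent to $y' \approx y$, which also
has its value in~$\Theta$. By Lemma~\ref{lem:theta}(2), the predicate
\[
  x \approx x \;\land\; y \approx y \;\land\; f(\bar{x}) = \bar{y}
\]
is a map $C_\sigma \times C_\tau \to \Theta$. Lemma~\ref{lem:theta}(1) provides
the required~$r$.

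On codes, $\LL$-formulas express equality, pairing, application, the arithmetical
operations, and the truth of an element of~$\Theta$. To obtain $\phi^\sharp$,
unnest the terms of~$\phi$, replace its atomic formulas by these formulas, and
restrict each quantifier to codes $x$ with $x \approx x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Propositions~\ref{prop:translate} and~\ref{prop:sentences}, $\phi^\Theta$
holds in $\GG$ exactly when $V^B$ satisfies
$[\phi^\sharp]^\alpha \neq \emptyset$. Inside $V^B$ this says that
$\phi^\sharp$ holds in $\Eff[\alpha]$. There $\phi^\sharp$ is equivalent to
$\phi^\Theta$, and hence to~$\phi$.
\end{proof}

\subsection{Finite types and locales}

For finite types the passage to $V^B$ makes no difference.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Both in $\GG$ and in $\Eff[\beta]$, every finite type is the quotient of $\NN$
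by a stable partial equivalence relation that is arithmetical in the oracle.
These are the hereditarily effective operations. In the inductive step for
function types, let $e \sim e'$ say that the machines $e$ and $e'$ send related
inputs to defined and related outputs. This relation is stable by Markov's
principle, and every function has an index by Theorem~\ref{thm:choice}.

Consequently, for a sentence $\phi$ of finite type, the statement that $\phi$
holds in $\Eff[\beta]$ is an arithmetical property of~$\beta$. It is invariant
under Turing equivalence. By Borel determinacy and Martin's cone
lemma~\cite{Mar68,Mar75}, there is a real $c$ such that the property holds for
all $\beta$ computing~$c$, or fails for all of them. Either statement is
$\Pi^1_1$ in $c$, so it remains true in~$V^B$, where $\alpha$ computes~$c$.
Since $\phi^\Theta = \phi$ and any two cones meet, the claim about $\GG$ follows
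from part~(2).

Let $L$ be the frame of subterminal objects of~$\GG$. The geometric morphism
$\GG \to \Sh(L)$ is hyperconnected. Its inverse image therefore identifies
$\Sh(L)$ with a full subcategory of $\GG$ that is closed under finite limits,
subobjects and quotients~\cite[\S A4.6]{Joh02}. This subcategory contains $\NN$,
so by the first paragraph it contains all finite types of~$\GG$. By fullness
they are the finite types of $\Sh(L)$. Their subobject lattices agree in the two
toposes, compatibly with pullback, so the connectives and quantifiers agree as
well.
\end{proof}

\subsection{Extended Weihrauch degrees}

We recall two definitions from~\cite{Bau22}. For predicates $\phi$ on $A$ and
$\psi$ on~$A'$, the instance reduction $\phi \ileq \psi$ is the statement
$\forall x \in A .\, \exists y \in A' .\, \psi(y) \lthen \phi(x)$.

An extended Weihrauch predicate over Kleene's first algebra is a map
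$f : \omega \to \pow(\pow(\omega))$. Machines $\ell_1, \ell_2$, here with
oracle~$\alpha$, reduce $f$ to $f'$ if the following holds. Whenever
$\theta \in f(n)$, the values $n' = \{\ell_1\}^\alpha(n)$ and
$d = \{\ell_2\}^\alpha(n)$ are defined, and $\{d\}^\alpha$ maps some
$\xi \in f'(n')$ into~$\theta$.

Let $W = \nabla(\pow(\pow(\omega))^\omega)$. For $f \in W$, let $\phi_f$ be the
predicate $\exists m .\, m \in \theta$ on the object
$S_f = \{ (n,\theta) \in \NN \times \nabla\pow(\omega) \mid \theta \in f(n) \}$.

\begin{cor}
The following hold in~$\GG$.
\begin{enumerate}
\item For $f, f' \in W$, we have $\phi_f \ileq \phi_{f'}$ if, and only if, there
  are machines $\ell_1, \ell_2$ that reduce $f$ to~$f'$.
\item Let $A$ be a $\Theta$-valued subset of a type, with $\Omega$ read
  as~$\Theta$. Every $\Theta$-valued predicate on $A$ is instance equivalent to
  some~$\phi_f$.
\end{enumerate}
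\end{cor}

\begin{proof}
The statement $\phi_f \ileq \phi_{f'}$ is a formula of~$\LL$. On input $n$, a
realizer of it produces numbers $n'$ and $d$ that do not depend on
$\theta \in f(n)$, while $\xi \in f'(n')$ is merely required to exist. So fixed
machines convert realizers to reductions and back, as
in~\cite[\S 3.3, \S 3.4]{Bau22}. Now (1) follows from
Proposition~\ref{prop:first-order}.

For (2), we may assume that the codes of the type form an object
$\NN \times \nabla Y$. By Lemma~\ref{lem:theta} there are $r$ and $r'$ with two
properties. A pair $(n,y)$ codes an element of $A$ exactly when
$\exists m .\, (n,y,m) \in r$, and that element satisfies the predicate exactly
when $\exists k .\, (n,y,k) \in r'$. Put
\[
  f(\langle n,m \rangle) =
  \{\, \{ k \mid (n,y,k) \in r' \} \mid y \in Y,\ (n,y,m) \in r \,\}.
\]
The stable set $r$ maps onto $A$, and by Lemma~\ref{lem:stable} it also maps
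onto~$S_f$. The two predicates have the same pullback to~$r$. Pullback along a
surjection preserves instance degrees~\cite[\S 2.2]{Bau22}.
\end{proof}

\section{Where sheaves and realizability part}\label{sec:limits}

We write $\Delta \xi$ for the constant sheaf on a set~$\xi$. An object is
\defemph{subcountable} if it is the image of a subset of~$\NN$.

\subsection{Third order}

Let $\mathsf{D}$ be the statement that every subquotient of $\pow(\NN)$ with
decidable equality is subcountable. It quantifies over relations on $\pow(\NN)$,
so it is of third order.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(1)]
We first recall why $\mathsf{D}$ holds in $\Eff[\beta]$. By
Lemma~\ref{lem:theta}(1) and $\Theta = \Omega$, the object $\pow(\NN)$ is a
quotient of some $\nabla Y$. Applying the lemma again, any subquotient of it is
the image of a map $\pi$ defined on a stable $Q \subseteq \NN \times \nabla Y$.
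If equality is decidable, then computable choice on $Q \times Q$ shows that the
truth of $\pi(n,y) = \pi(n',y')$ depends only on $n$ and~$n'$. Taking $n = n'$,
we see that $\pi(n,y)$ depends only on~$n$. So the image is subcountable.

An open subtopos of a Grothendieck topos is a Grothendieck topos. It therefore
remains to derive a contradiction from the validity of $\mathsf{D}$ in a
non-degenerate Grothendieck topos. We show by induction that $\Delta\xi$ is then
internally subcountable for every ordinal~$\xi$.

For $\zeta < \xi$, let $W_\zeta \subseteq \pow(\NN \times \NN)$ be the object of
relations of the form $\{ (m,n) \mid s(m) \leq s(n) \}$, where $s$ is a partial
surjection from $\NN$ to~$\Delta\zeta$. By the induction hypothesis,
$W_\zeta \to 1$ is an epimorphism.

We claim that $W_\zeta$ and $W_{\zeta'}$ are disjoint for $\zeta < \zeta'$. A
common element yields, locally, an order isomorphism
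$j : \Delta\zeta \to \Delta\zeta'$. By external induction, $j$ fixes every
$\eta < \zeta$. Indeed, $j(\eta)$ is locally a constant~$\gamma$. The case
$\gamma < \eta$ contradicts injectivity. In the case $\gamma > \eta$, the
preimage of $\eta$ is locally a constant below~$\eta$, and such constants are
fixed. So $j(\eta) = \eta$. But then $\zeta$ is not in the image of~$j$, which
proves the claim.

The union of the $W_\zeta$ is thus their coproduct, and it maps onto
$\Delta\xi$. So $\Delta\xi$ is a subquotient of
$\pow(\NN \times \NN) \cong \pow(\NN)$ with decidable equality. By $\mathsf{D}$
it is subcountable, and the induction is complete.

Now fix a set of generators, and an uncountable cardinal $\xi$ that exceeds the
number of subobjects of each generator. Over some non-zero generator $U$ there
is a partial surjection $s$ from $\NN$ to~$\Delta\xi$. For each $\zeta < \xi$
choose $n$ such that $s(n) = \zeta$ defines a non-zero subobject of~$U$. For a
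fixed $n$ these subobjects are pairwise disjoint. Hence $\xi$ injects into
$\omega \times \mathrm{Sub}(U)$, which is impossible.
\end{proof}

\subsection{Second order}

Consider the conjunction of the following two statements.
\begin{itemize}
\item[(S1)] Every subset of $\NN$ is the projection of a stable subset of
  $\NN \times \NN$.
\item[(S2)] There is $\alpha \in \NN^\NN$ such that every map from a stable
  subset of $\NN \times \NN$ to $\{0,1\}$ is the restriction of some
  $\{e\}^\alpha$.
\end{itemize}
Coding maps by their graphs makes this a second-order sentence. It holds in
every $\Eff[\beta]$, by Lemma~\ref{lem:theta}(1) and computable choice.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(2)]
Suppose (S1) and (S2) hold in $\Sh(M)$ for a non-trivial frame~$M$. We force
with the complete Boolean algebra of regular elements of~$M$. Choose a non-zero
regular $b$ and an ordinal $\lambda$ such that $b$ forces $\omega_1 = \lambda$.
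Then $\lambda$ is regular and uncountable in~$V$. We show that
$2^\kappa < \lambda$ for every infinite $\kappa < \lambda$, so that $\lambda$ is
inaccessible.

Take a name $s$ that $b$ forces to be a surjection $\omega \to \kappa$, and put
$s_{n,\xi} = b \land \| s(n) = \xi \|$. For fixed $n$ these opens are pairwise
disjoint. So they define in $\Sh(M)$ a subset $D \subseteq \NN$ and a map
$\pi : D \to \Delta\kappa$, where $\pi(n) = \xi$ has truth value~$s_{n,\xi}$.
Over some non-zero open $w \leq b$ we have an $\alpha$ as in~(S2), and a stable
$Q \subseteq \NN \times \NN$ with projection~$D$.

For each $A \subseteq \kappa$, let $f_A : Q \to \{0,1\}$ send $(n,m)$ to $1$
exactly when $\pi(n) \in \Delta A$. Let $w_{e,A} \leq w$ be the truth value of
``$f_A$ is the restriction of $\{e\}^\alpha$''. By (S2) we have
$\bigvee_e w_{e,A} = w$.

Suppose $\xi \in A \setminus A'$. Over $s_{n,\xi} \land w$ some pair $(n,m)$
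lies in~$Q$, and $f_A$ and $f_{A'}$ differ at it. So
$w_{e,A} \land w_{e,A'} \land s_{n,\xi} = 0$ for all~$n$. The join
$\bigvee_n s_{n,\xi}$ is dense in~$b$, hence $w_{e,A} \land w_{e,A'} = 0$.

The elements $\lnot\lnot w_{e,A}$ therefore name a partial map $e \mapsto A$,
and $\lnot\lnot w$ forces it to be a surjection from a subset of $\omega$ onto
the ground-model power set of~$\kappa$. Since $\lnot\lnot w \leq b$ also forces
$\lambda$ to be uncountable, $2^\kappa < \lambda$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Synthetic computability}

Synthetic computability~\cite{Bau06}, which builds on Richman's
approach~\cite{Ric83}, is developed from countable choice, Markov's principle
and the Enumerability axiom. The last says that there are countably many
countable subsets of~$\NN$. In $\GG$ the domains of the maps $\{e\}^\alpha$ are
countable, and by Corollary~\ref{cor:ct} every countable subset of $\NN$ is one
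of them. So the Enumerability axiom holds, and the whole theory is interpreted
in a category of sheaves.

\subsection{Recursive analysis over a locale}

The characteristic results of recursive analysis~\cite{BR87} relativize to every
oracle, and can be stated in finite types using Cauchy sequences. By
Theorem~\ref{thm:main}(3) they all hold together in~$\Sh(L)$. For instance,
every map on the Cauchy reals is pointwise continuous, there is a Specker
sequence, there is an infinite decidable binary tree without a path, and the
unit interval has covers of arbitrarily small total length.

\subsection{The degree of Church's thesis}

In Kleene--Vesley realizability the predicate ``$f$ is computable'' on $\NN^\NN$
has an instance degree that is neither $\lnot\lnot$-dense nor the top
degree~\cite[\S 4.1]{Bau22}. In a Grothendieck topos it has a counter-example
from the base, so its degree is always the top one. In $\GG$ a single parameter
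reverses this, since the predicate ``$f$ is computable from~$\alpha$'' holds
everywhere.

\end{document}
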